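\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{{\partial\partial}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tw}{\widetilde{\varpi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
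\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Transversal Diffeomorphisms and Corners]{Transversal Diffeomorphisms and the Corner Structure of General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which gauge symmetries of Palatini--Cartan gravity can be encoded in a Poisson structure on a corner. In every dimension $N\geq4$, for every cosmological constant and near every solution, a corner theory depending on finitely many transversal derivatives exists if and only if the diffeomorphisms retained are tangent to the corner. It can then be built from an Atiyah algebroid. The obstruction comes from gravitational waves and does not depend on the formulation: no local BFV theory containing general relativity is $1$-extendable. With infinitely many transversal derivatives, a strict BF$^2$V structure exists for the whole gauge algebra.
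\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper aims to decide which gauge symmetries of gravity in the coframe (Palatini--Cartan) formalism can be encoded in a Poisson structure on a codimension-two corner $\Gamma$ of space--time.

In the approach of \cite{CMR14}, a hypersurface $\Sigma$ carries a BFV theory. If $\Sigma$ has a boundary $\Gamma$, the failure of the BFV form to be gauge invariant is a two-form localized on $\Gamma$, called the pre-corner form. When its kernel can be divided out smoothly, the BFV theory is called $1$-extendable. The quotient is then a strict BF$^2$V manifold, which describes a Poisson structure up to homotopy.

Canepa and Cattaneo \cite{CC22} carried out this reduction in four dimensions for the \emph{tangent theory}, in which only the diffeomorphisms tangent to $\Gamma$ are kept, and proved that the result is governed by an Atiyah algebroid. They also showed that the full BFV theory of \cite{CCS21a} is not $1$-extendable, and left open whether this is an artifact of the formulation. There were reasons to expect so. Extendability is not preserved by equivalences of theories \cite{SCS21}, and the analogous obstruction in codimension one \cite{CS17} disappears after a change of formulation \cite{CCS21b}.

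We prove that the obstruction is intrinsic and that the tangent theory is the largest one with a corner structure of finite order, i.e., one involving finitely many transversal derivatives of the fields. All results hold in every dimension $N\geq 4$, for every signature and every cosmological constant.

After the preliminaries of Section~\ref{s:prelim}, we introduce in Section~\ref{s:precorner} a deliberately weak notion of \emph{corner model}. It covers Poisson, Dirac and $P_\infty$ structures, and it allows for field-dependent redefinitions of the gauge parameters and for corner terms in the symplectic form.

In Section~\ref{s:obstruction} we show that a single vector field, transversal to $\Gamma$ at a single point, excludes all corner models of finite order and all strict ones modelled on Fr\'echet spaces (Theorem~\ref{t:obstruction}). For the full gauge algebra the same holds in every codimension $\geq2$. We also show that \emph{no} local BFV theory containing general relativity is $1$-extendable, even if finitely many fields are added on the corner (Theorem~\ref{t:bfv}). The idea is that a transversal diffeomorphism sweeps $\Gamma$ through a slab of a hypersurface, so a solution defines a path in the corner manifold. The symplectic form of the slab would then come from a one-dimensional topological sigma model. In such a model rapidly oscillating perturbations are pure gauge, whereas gravitational wave packets have nonzero symplectic pairing.

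In Section~\ref{s:tangent} we extend the Atiyah algebroid structure to all dimensions and obtain the main result, Theorem~\ref{t:main}: \emph{an algebra of gauge symmetries has a corner model of finite order if and only if its vector fields are tangent to the corner.} In Section~\ref{s:general} we show that the finiteness assumptions cannot be dropped. The full theory has an explicit strict model of infinite order, built from the Atiyah algebroid of the formal neighbourhood of $\Gamma$ (Theorem~\ref{t:general}). Moreover, countably many auxiliary fields on the corner restore $1$-extendability (Proposition~\ref{p:edge}).

The closest work after \cite{CC22} is that of Cattaneo, Fila-Robattino and Tecchiolli \cite{CFT26}; see also \cite{Ang26}. Starting from the classical constraints in four dimensions, they obtain a strict BF$^2$V manifold with finitely many fields, including ghosts for the transversal diffeomorphisms. They suggest in \cite[Section~7]{CFT26} that it might emerge from a BFV theory in codimension one. Theorem~\ref{t:bfv} excludes this for local BFV theories containing gravity. By Theorem~\ref{t:obstruction}, no map from the pre-corner fields to such a manifold can respect both the transversal diffeomorphisms and the pre-corner form. We make no statement about that manifold as a structure in its own right.

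It is classical that symplectic flux prevents a transversal diffeomorphism from having a Hamiltonian \cite{WZ00}. This alone does not obstruct a corner theory: it also happens for $N=3$, where gravity is fully extended \cite{CaS19}. The distinction between removable flux and flux due to radiation appears in the literature on integrability of charges \cite{RZ20,AGS21,GSTV26}. Our obstruction is in the same spirit, but the structures it excludes need not have integrable charges. The ingredients of the positive results are largely known and are credited in Sections~\ref{s:tangent} and~\ref{s:general}.

\section{Preliminaries on graded manifolds}\label{s:prelim}
This section fixes the terminology and proves the vanishing lemma on which the obstruction rests. Signs written $\pm$ depend only on degrees and conventions, and never affect an argument.

\begin{remark}
For BF$^k$V structures and their relaxed versions we follow \cite{CMR14,CC22}, and for calculus in infinite dimensions \cite{KM97}. The complex of Section~\ref{s:linear} is the linearization of an AKSZ model \cite{AKSZ97}. For Poisson targets, Lemma~\ref{l:vanishing} reflects the description of the symplectic groupoid by cotangent paths \cite{CF01}.
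\end{remark}

\subsection{Strict and relaxed structures}
In a chart of a graded manifold, the coordinates of degree $j\in\mathbb Z$ range over a convenient vector space $V_j$ (over an open subset if $j=0$). All structures are power series in the coordinates of nonzero degree, with coefficients smooth in the sense of \cite{KM97}. The manifold is called \emph{Fr\'echet} if all the $V_j$ are. We will use that a smooth function on an open subset of a Fr\'echet space is continuous. The differential on a space of fields is $\delta$, and $\Lie$ is the Lie derivative there.

A dg manifold is a graded manifold with a cohomological vector field $Q$, and a $Q$-map is a map intertwining two such vector fields. A form $\varpi$ is \emph{invariant} if $\Lie_Q\varpi=0$, where $\Lie_Q=\iota_Q\delta-\delta\iota_Q$. A two-form of degree $m$ is \emph{nondegenerate} if, at each point of the body, the induced pairings $V_j\times V_{m-j}\to\mathbb R$ have zero kernel. A dg manifold with a closed, invariant, nondegenerate two-form of degree $m\geq1$ is a \emph{strict BF$^{m+1}$V manifold}; its action is determined by these data.

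The basic example for $m=1$ is $T^*[1]\calN$, with $\calN$ a Poisson manifold. The two-form is the differential of the tautological one-form. The vector field $Q$ encodes the cotangent Lie algebroid, with anchor $\delta f\mapsto\{f,\cdot\}$ and bracket $[\delta f,\delta g]=\delta\{f,g\}$. Between shifted Lie algebroids, $Q$-maps are the same as algebroid morphisms.

Taylor series along a closed manifold $\Gamma$ of sections of a vector bundle form a Fr\'echet space, namely a countable product of spaces of sections over $\Gamma$. By its dual we always mean the smooth dual, whose elements pair finitely many Taylor coefficients with smooth densities on $\Gamma$.

\begin{definition}
Let $\Sigma$ be compact with boundary $\Gamma$. A \emph{local BFV theory} $(\F^\partial,\varpi^\partial,Q^\partial,S^\partial)$ has finitely many fields on $\Sigma$, and possibly finitely many \emph{edge fields} on $\Gamma$. The cohomological vector field $Q^\partial$ is local. The closed two-form $\varpi^\partial$ of degree $0$ and the function $S^\partial$ of degree $1$ are sums of integrals of local forms over $\Sigma$ and $\Gamma$. Finally,
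\[
\widetilde\alpha^\partial=\iota_{Q^\partial}\varpi^\partial-\delta S^\partial
\]
is the integral over $\Gamma$ of a local form, which may contain transversal derivatives. The theory is \emph{$1$-extendable} if the quotient by the kernel of $\tw^\partial=\delta\widetilde\alpha^\partial=-\Lie_{Q^\partial}\varpi^\partial$ is a strict BF$^2$V manifold.
\end{definition}

In that case the projection $\pi$ is a $Q$-map that pulls the symplectic form back to $\tw^\partial$. It also has \emph{finite order}: for some $r$, its differential $\pi_*$ annihilates all variations whose $r$-jet along $\Gamma$ vanishes. Indeed, by locality such variations lie in the kernel of $\tw^\partial$ when $r$ is large.

\subsection{Linearization along a family}\label{s:linear}
Let $B=(-\epsilon,\epsilon)^m$, with coordinates $s_1,\dots,s_m$ and de Rham differential $\dd_B$. Let $X\colon T[1]B\to\F$ be a $Q$-map with image in a chart of a dg manifold $(\F,Q)$. The vector fields along $X$ form a graded $\Omega(B)$-module, whose part of degree $n$ is $\bigoplus_j\Omega^{j+n}(B,V_j)$. It has the differential
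\[
Db=\dd_B\circ b-(-1)^n\,b\circ Q,
\]
which in the chart is $\dd_B$ plus an $\Omega(B)$-linear operator. In degree zero, $Db=0$ is the linearization of the condition that $X$ be a $Q$-map.

A two-form $\beta$ on $\F$ gives an $\Omega(B)$-bilinear pairing $\beta_X$ on this module, with values in $\Omega(B)$. The Leibniz rule reads
\[
\dd_B\,\beta_X(b,b')=\pm(\Lie_Q\beta)_X(b,b')\pm\beta_X(Db,b')\pm\beta_X(b,Db').
\]
Put $D_\tau=D+\tau\,\dd s_1$, so that $D_\tau^2=0$. Applying the rule to $\exp(\tau s_1)b$ and $\exp(-\tau s_1)b'$, we get
\begin{equation}\label{e:leibniz}
\dd_B\,\beta_X(b,b')=\pm(\Lie_Q\beta)_X(b,b')\pm\beta_X(D_\tau b,b')\pm\beta_X(b,D_{-\tau}b').
\end{equation}
This identity is polynomial in $\tau$, which from now on is a formal variable. By a \emph{Laurent series} we mean a formal series $\sum_{l\leq l_0}\tau^lb_l$ with complexified coefficients. Pairings are extended complex bilinearly.

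\begin{lemma}\label{l:vanishing}
Let $\varpi$ be an invariant two-form of degree $m$ on $\F$. Let $b(\tau)$ be a Laurent series of vector fields of degree zero along $X$, compactly supported in $B$, with $D_\tau b(\tau)=0$. Then
\[
\int_B\varpi_X\bigl(b(\tau),b(-\tau)\bigr)=0.
\]
\end{lemma}
\begin{proof}
Let $\iota$ be the contraction with $\partial/\partial s_1$, acting componentwise in the chart, and put $R=D\iota+\iota D$. Then $D_\tau\iota+\iota D_\tau=\tau+R$, and this operator commutes with $D_\tau$. On Laurent series it has the inverse $\sum_{j\geq0}\tau^{-j-1}(-R)^j$, which does not enlarge supports. Hence
\[
b(\tau)=D_\tau b'(\tau),\qquad b'(\tau)=\iota\,(\tau+R)^{-1}b(\tau).
\]
Since $D_{-\tau}b(-\tau)=0$, equation \eqref{e:leibniz} gives $\varpi_X(b(\tau),b(-\tau))=\pm\dd_B\,\varpi_X(b'(\tau),b(-\tau))$. Now apply Stokes' theorem to each coefficient.
\end{proof}

\section{Pre-corner structure of Palatini--Cartan theory}\label{s:precorner}

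\subsection{Fields and symmetries}
Let $M$ be an oriented manifold of dimension $N\geq4$. Let $P\to M$ be a principal bundle whose group $G$ is the special orthogonal group of an inner product on $\mathbb R^N$, of any signature. Let $\mathcal V$ be the associated vector bundle. We identify $\ad P$ with $\bigwedge^2\mathcal V$, trivialize $\bigwedge^N\mathcal V$, and omit wedge products.

A field is a pair $\gamma=(e,\omega)$ of an isomorphism $e\colon TM\to\mathcal V$ and a connection on $P$. We set
\[
E=\frac{e^{N-2}}{(N-2)!},\qquad \ell=F_\omega E+\Lambda\frac{e^N}{N!},\qquad\theta=\delta\omega\,E,\qquad\sigma=\delta\theta .
\]
Here $\ell$ is the Lagrangian and $\sigma$ is the symplectic current. Note that $\sigma$ contains no derivatives of the variations. The field equations $\EL=0$ say that $\dd_\omega e=0$ and that the metric $g$ defined by $e$ satisfies $\Ric=\kappa g$, with $\kappa$ a constant multiple of $\Lambda$. We say that an identity holds \emph{on shell}, and write $\approx$, if the difference of its two sides is obtained by applying smooth field-dependent linear operators to $\EL$ and $\delta\EL$.

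The gauge symmetries are the sections $a$ of the Atiyah algebroid $A=TP/G$, i.e., the invariant vector fields on $P$. The \emph{anchor} of $a$ is its projection to $M$. Viewing the fields as forms on $P$, we get a vector field $\rho_a\colon\gamma\mapsto L_a\gamma$ on the space of fields. We define $[a,b]$ as \emph{minus} the commutator of vector fields, so that
\[
[\rho_a,\rho_b]=\rho_{[a,b]},\qquad L_a\iota_b-\iota_bL_a=-\iota_{[a,b]}.
\]
From $\delta F_\omega=\dd_\omega\delta\omega$ and $L_a\omega=\iota_aF_\omega+\dd_\omega(\omega(a))$ one gets the usual identities
\begin{equation}\label{e:noether}
\delta\ell\approx\dd\theta,\qquad\theta(\rho_a)-\iota_a\ell\approx\dd q_a,\qquad\text{where } q_a=\omega(a)E .
\end{equation}

\subsection{Pre-corner theory}
Let $\Gamma\subset M$ be a nonempty compact oriented submanifold without boundary, of codimension $m+1\geq2$. The main case is $m=1$. Let $\J$ be the space of Taylor series of fields along $\Gamma$, and $\fa$ the Lie algebra of Taylor series of sections of $A$. For a closed subalgebra $\fh\subseteq\fa$, the space of pre-corner fields is the dg manifold
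\[
\J\times\fh[1],\qquad Q\gamma=L_a\gamma,\qquad Qa=-\tfrac12[a,a].
\]

For $m=1$ we define
\[
H_a=\int_\Gamma q_a,\qquad\Theta_a=\int_\Gamma\iota_a\theta,\qquad K(a,b)=\int_\Gamma\iota_b\iota_a\ell .
\]
The variation of the surface charge \cite{IW94} is the one-form
\begin{equation}\label{e:mu}
\mu_a=\delta H_a-\Theta_a=\int_\Gamma\bigl(\omega(a)\,\delta E+\delta\omega\,\iota_aE\bigr).
\end{equation}
Taking $a$ to be the ghost, we get a one-form $\mu$ of degree one. The \emph{pre-corner form} is $\tw=\delta\mu$.

\begin{remark}
For $N=4$, put $c=\omega(a)$ and $\iota_ae=\iota_\xi e+e_m\xi^m+\lambda\epsilon_n$, in the notation of \cite{CC22}. Up to sign conventions, \eqref{e:mu} is then the antifield-independent part of the pre-corner one-form of \cite[Section~5.1]{CC22}. BFV theories with their antifields are treated directly in Section~\ref{s:bfv}.
\end{remark}

For $m>1$ the pre-corner form is $\tw=\int_\Gamma\delta(\omega+\iota_a\omega)\,\delta(\exp(\iota_a)E)$, as in the presymplectic AKSZ description of \cite{GK21}. For $m=1$ this formula gives back $\pm\delta\mu$. In every codimension,
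\begin{equation}\label{e:flux}
\tw=\pm\frac1{m!}\int_\Gamma\iota_a^m\sigma+(\text{terms containing }\delta a),
\end{equation}
and the obstruction will use nothing else about $\tw$.

\subsection{Corner models}
\begin{definition}\label{d:model}
Let $\gamma_0$ be a smooth solution defined in a neighbourhood of $\Gamma$. A \emph{corner model for $\fh$ near $\gamma_0$} consists of a dg manifold $(\F^\pp,Q^\pp)$ with an invariant two-form $\varpi^\pp$ of degree $m$, a neighbourhood $\mathcal U\subseteq\J$ of $\gamma_0$, a map $\pi\colon\mathcal U\times\fh[1]\to\F^\pp$, and a two-form $\eta$ of degree $m-1$ on $\mathcal U\times\fh[1]$, such that
\begin{equation}\label{e:model}
Q\circ\pi^*\approx\pi^*\circ Q^\pp,\qquad\pi^*\varpi^\pp\approx\tw+\Lie_Q\eta .
\end{equation}
The model is \emph{strict} if $\F^\pp$ is a strict BF$^{m+1}$V manifold, and \emph{Fr\'echet} if $\F^\pp$ is Fr\'echet. It has \emph{order at most $r$} if $\pi_*$ annihilates the variations of $\gamma$ whose $r$-jet along $\Gamma$ vanishes.
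\end{definition}

\begin{remark}
We do not require $\varpi^\pp$ to be closed or nondegenerate, $\pi$ to be surjective, or anything to be local along $\Gamma$. The target may be the shifted cotangent bundle of a Poisson or $P_\infty$ manifold. It may also be $\mathsf L[1]$ for a Dirac structure $\mathsf L\subset T\calN\oplus T^*\calN$, with the form pulled back from $T^*[1]\calN$. Field-dependent redefinitions of the ghosts are absorbed in $\pi$. The form $\eta$ accounts for corner terms in the boundary symplectic form.
\end{remark}

\section{Obstruction from gravitational waves}\label{s:obstruction}
The only dynamical input is the following formal version of the geometric optics construction of \cite{Isa68,Cho69}. It is proved in Appendix~\ref{a:waves}.

\begin{proposition}\label{p:wave}
Let $N\geq4$, and let $\gamma_0$ be a solution near a point $p$. Let $(t,x,z^1,\dots,z^{N-2})$ be coordinates centred at $p$ such that the metric induced on $\{t=x=0\}$ is nondegenerate at $p$. Let $\Sigma_0$ be a neighbourhood of $p$ in $\{t=0\}$. Then there are a complex function $u=x+O(t)$ and a Laurent series of variations $w(\tau)=\sum_{j\geq-1}\tau^{-j}w_j$, all given as Taylor series along $\Sigma_0$ near $p$, such that:
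\begin{enumerate}
\item the $w_j$ are supported in a common compact subset of $\Sigma_0$, near which $u$ is defined;
\item $\exp(\tau u)w(\tau)$ solves the linearized field equations to all orders in $\tau^{-1}$ and $t$;
\item $\int_{\Sigma_0}\sigma(w(\tau),w(-\tau))\neq0$.
\end{enumerate}
\end{proposition}

\subsection{Obstruction to corner models}
\begin{theorem}\label{t:obstruction}
Let $N\geq4$ and let $\gamma_0$ be any solution near $\Gamma$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Gamma$ has codimension two, and the anchor of some $a\in\fh$ is not tangent to $\Gamma$ at some point $p$;
\item[(b)] $\Gamma$ has any codimension $\geq2$, and $\fh=\fa$.
\end{enumerate}
Then $\fh$ has no corner model of finite order, and no strict Fr\'echet corner model, near $\gamma_0$.
\end{theorem}

\begin{proof}
Suppose that such a model exists.

\emph{Step 1: moving the corner.} We choose a family $f_s$, $s\in B=(-\epsilon,\epsilon)^m$, of automorphisms of $P$, compactly supported in the domain of $\gamma_0$. In case (a), extend $a$ to a compactly supported section by Borel's lemma and take its flow. In case (b), pick $p\in\Gamma$ and compose the flows of $m$ sections whose anchors at $p$ are independent modulo $T_p\Gamma$.

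Put $a_i=(Tf_s)^{-1}\partial_{s_i}f_s$. Then $\partial_{s_i}f_s^*=L_{a_i}f_s^*$ and $\partial_{s_i}a_j-\partial_{s_j}a_i=-[a_i,a_j]$. Hence
\[
Y=\Bigl(f_s^*\gamma_0,\ \sum_ia_i\,\dd s_i\Bigr)\colon T[1]B\longrightarrow\J\times\fh[1]
\]
is a $Q$-map with values in solutions.

For small $\epsilon$ and a small neighbourhood $\Gamma'$ of $p$ in $\Gamma$, the map $(s,y)\mapsto f_s(y)$ embeds $B\times\Gamma'$ as a hypersurface $\Sigma_0$. Choose coordinates with $\Sigma_0\subset\{t=0\}$ and $x=s_1$ on $\Sigma_0$. We may assume that $\{t=x=0\}$ is nondegenerate at $p$. Indeed, nondegenerate subspaces are dense in the Grassmannian, so it suffices to replace $\gamma_0$ by its pullback under a suitable automorphism close to the identity. This is again a solution in $\mathcal U$.

After shrinking $\epsilon$, the composition $X=\pi\circ Y$ is defined and has image in a chart. It is a $Q$-map by \eqref{e:model}. We regard a smooth family $h=h(s)$ of variations of $\gamma$ as a vector field of degree zero along $Y$, with $\delta a=0$. Then
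\[
Dh=\sum_i\dd s_i\,(\partial_{s_i}-L_{a_i})h .
\]
Suppose that each $h(s)$ solves the field equations linearized at $f_s^*\gamma_0$. Differentiate the first identity in \eqref{e:model} in the direction $h$. The error term drops out, because both $\EL$ and its derivative along $h$ vanish, and we get
\begin{equation}\label{e:chain}
D\pi_*h=\pi_*Dh .
\end{equation}

\emph{Step 2: a bound on the order.} We claim that, after shrinking $\epsilon$ again, there is an $r$ such that $\pi_*h=0$ and $\eta_Y(h,h')=0$ for all $h'$, whenever the $r$-jet of $h$ along $\Gamma$ vanishes.

Consider a scalar bilinear form $\beta_s(h,v)$ depending smoothly on $s$, with $v$ in a Fr\'echet space. It is jointly continuous, so it is bounded on a product of neighbourhoods of zero in the three variables. Every neighbourhood of $h=0$ contains, for some $r$, the linear subspace of variations with vanishing $r$-jet. By scaling, $\beta_s(h,\cdot)=0$ for $h$ in this subspace and $s$ small. This proves the claim for $\eta$.

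For a model of finite order, the claim for $\pi_*$ is the hypothesis. For a strict Fr\'echet model, the same argument gives an $r$ such that $\varpi^\pp_X(\pi_*h,v)=0$ for all constant $v\in V_0\oplus\dots\oplus V_m$. Write $\pi_*h=\sum_{j=0}^mb_j$ with $b_j\in\Omega^j(B,V_j)$. For $v\in V_{m-j}$, the form $\varpi^\pp_X(\pi_*h,v)$ is the pairing of $b_j$ with $v$ on the body, plus terms linear in $b_0,\dots,b_{j-1}$. Nondegeneracy and induction on $j$ give $b_j=0$.

\emph{Step 3: inserting a wave.} Take $u$ and $w(\tau)$ from Proposition~\ref{p:wave}, for the hypersurface $\Sigma_0$ given by the final value of $\epsilon$. The function $v_s=f_s^*u-s_1$ vanishes on $\Gamma$, wherever it is defined. We can therefore form the Taylor series along $\Gamma'$
\[
h(\tau)=\exp(\tau v_s)\,f_s^*w(\tau)=\sum_{l\in\mathbb Z}\tau^lh_l,\qquad h_l=\sum_{j\geq\max(-1,-l)}\frac{v_s^{\,l+j}}{(l+j)!}\,f_s^*w_j,
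\]
and extend it by zero to $\Gamma$. Each Taylor coefficient of $h_l$ is a finite sum, and the $r$-jet of $h_l$ vanishes for $l\geq r+2$. Each $h_l$ has compact support in $B$ and solves the linearized equations.

The derivations $\partial_{s_i}-L_{a_i}$ annihilate pullbacks by $f_s$. Hence $Dh(\tau)=-\tau\,\dd s_1\,h(\tau)$, that is, $D_\tau h(\tau)=0$. By Step~2, $b(\tau)=\pi_*h(\tau)$ has finitely many positive powers of $\tau$, so it is a Laurent series. By \eqref{e:chain} it satisfies $D_\tau b(\tau)=0$. Lemma~\ref{l:vanishing} gives
\begin{equation}\label{e:zero}
\int_B\varpi^\pp_X\bigl(b(\tau),b(-\tau)\bigr)=0 .
\end{equation}

\emph{Step 4: the contradiction.} Evaluate the second identity in \eqref{e:model} along $Y$ on the pair $h(\tau),h(-\tau)$. Each of its terms annihilates $h_l$ for large $l$, so we get an identity of Laurent series. By \eqref{e:leibniz}, the term $\Lie_Q\eta$ contributes $\pm\dd_B\,\eta_Y(h(\tau),h(-\tau))$, whose integral over $B$ is zero. Since $\sigma$ contains no derivatives and $v_s$ vanishes on $\Gamma$, equation \eqref{e:flux} shows that the left-hand side of \eqref{e:zero} equals
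\[
\pm\int_B\dd s_1\cdots\dd s_m\int_{\Gamma'}\iota_{a_m}\cdots\iota_{a_1}f_s^*\bigl(\sigma(w(\tau),w(-\tau))\bigr)=\pm\int_{\Sigma_0}\sigma\bigl(w(\tau),w(-\tau)\bigr).
\]
This is nonzero by Proposition~\ref{p:wave}.
\end{proof}

\subsection{Obstruction to extending BFV theories}\label{s:bfv}
We now allow an arbitrary formulation of the boundary theory. Let $\Sigma$ be a compact domain, with nonempty boundary $\Gamma$, in an oriented hypersurface $\Sigma'\subset M$. Let $\gamma_0$ be a solution near $\Sigma$.

\begin{definition}\label{d:contains}
A local BFV theory on $\Sigma$ \emph{contains gravity near $\gamma_0$} if the following data exist. The first is a section $a$ of $A$ whose anchor is tangent to $\Sigma'$ and points out of $\Sigma$ at some $p\in\Gamma$. The second is a pair of possibly nonlinear differential operators $\varphi$ and $\nu$, which assign fields of the theory, of degree $0$ and $1$ respectively, to the Taylor series along $\Sigma$ of each $\gamma$ near $\gamma_0$. We require, modulo differential operators applied to $\EL$ and $\delta\EL$, that:
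\begin{enumerate}
\item[(G1)] $\varphi(\gamma)$ satisfies the constraints, i.e., $Q^\partial$ vanishes at $\varphi(\gamma)$;
\item[(G2)] the variation of $\varphi$ along $L_a\gamma$ is the gauge transformation with parameter $\nu(\gamma)$;
\item[(G3)] up to a nonzero constant factor, $\varphi^*\varpi^\partial$ is $\int_\Sigma\sigma$ plus the integral of a local form over $\Gamma$.
\end{enumerate}
\end{definition}

\begin{remark}
These conditions only concern the classical content of the theory. For the BFV theory of \cite{CCS21a} used in \cite{CC22}, $\varphi$ is the restriction to $\Sigma$, followed by the correction of $\omega$ that imposes the structural constraint. This correction vanishes on shell. Up to sign conventions, $\nu$ has $c=\omega(a)$, $\lambda=0$, and $\xi$ equal to the anchor of $a$.

For the Einstein--Hilbert theory of \cite{CS16}, $\varphi$ gives the ADM variables. Condition (G3) holds because the metric and coframe symplectic potentials differ on shell by an exact form (see, e.g., \cite{FGP20}). Auxiliary fields are allowed, and so is any matter that can consistently be set to zero.
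\end{remark}

\begin{theorem}\label{t:bfv}
Let $N\geq4$. A local BFV theory that contains gravity near some solution is not $1$-extendable. More generally, there is no $Q$-map $\pi$ of finite order, from a neighbourhood of $\varphi(\gamma_0)$ to a dg manifold with an invariant two-form $\varpi^\pp$ of degree one, such that $\pi^*\varpi^\pp=\tw^\partial$.
\end{theorem}

\begin{proof}
Suppose that $\pi$ exists. We push a wave packet across $\Gamma$ by a gauge transformation. Let $f_s$, $s\in B=(-\epsilon,\epsilon)$, be the flow of $a$. Choose $\Sigma_0\subset\Sigma'$ and the coordinates as in Step~1 above, again perturbing $\gamma_0$ if necessary. For $\Gamma'$ and $\epsilon$ small we have $f_s(\Sigma)\cap\Sigma_0=\{x\leq s\}$. Define
\[
Z=\bigl(\varphi(f_s^*\gamma_0),\ \nu(f_s^*\gamma_0)\,\dd s\bigr)\colon T[1]B\longrightarrow\F^\partial,
\]
with all other fields zero. On the coordinates of degree $-1$ and $0$, the condition that $Z$ be a $Q$-map is (G1) and (G2), respectively. On the others it holds for degree reasons. So $X=\pi\circ Z$ is a $Q$-map, with image in a chart for small $\epsilon$.

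Take $u$ and $w(\tau)$ from Proposition~\ref{p:wave}. Let $z(\tau)$ be the result of applying the linearization of $(\varphi,\nu\,\dd s)$ to $f_s^*(\exp(\tau u)w(\tau))$. It is $\exp(\tau f_s^*u)$ times a Laurent series, and the linearizations of (G1) and (G2) give $Dz(\tau)=0$.

Any identity between local bilinear expressions that holds for all variations also holds for such a pair of formal waves with opposite phases. To see this, insert one term of each series, with $\tau$ a real number: the exponentials cancel, and what remains is polynomial in $\tau$. In particular,
\[
I(s)=\varpi^\partial_Z\bigl(z(\tau),z(-\tau)\bigr)
\]
is a Laurent series of smooth functions on $B$. When $f_s(\Gamma)$ misses the support of $w$, condition (G3) shows that $I(s)$ is a fixed nonzero multiple of $\int_{f_s(\Sigma)}\sigma(w(\tau),w(-\tau))$. Thus $I(s)$ is zero for $s$ near $-\epsilon$, and is constant and nonzero for $s$ near $\epsilon$. Hence $\int_B\dd_BI\neq0$.

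On the other hand, $f_s^*u-s$ vanishes on $\Gamma$, so every finite jet of $\exp(-\tau s)z(\tau)$ along $\Gamma$ is a Laurent series. As $\pi$ has finite order, $b(\tau)=\pi_*(\exp(-\tau s)z(\tau))$ is a well-defined Laurent series. It has compact support in $B$ and satisfies $D_\tau b(\tau)=0$. The Leibniz rule and $\Lie_{Q^\partial}\varpi^\partial=-\pi^*\varpi^\pp$ give
\[
\dd_BI=\pm\varpi^\pp_X\bigl(b(\tau),b(-\tau)\bigr).
\]
By Lemma~\ref{l:vanishing}, $\int_B\dd_BI=0$, which is a contradiction.
\end{proof}

\begin{remark}
The bound on $N$ is sharp, since three-dimensional gravity is fully extended \cite{CaS19}. The theorems do not apply to truncations that remove the radiation near $\Gamma$. Nor do they apply when the corner is carried along by the diffeomorphisms through embedding fields, as in \cite{DF16}: moving the fields relative to the corner is then not a gauge transformation.
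\end{remark}

\section{Tangent theory and its maximality}\label{s:tangent}
From now on $\Gamma$ has codimension two. Let $\ft\subset\fa$ be the subalgebra of elements whose anchor is tangent to $\Gamma$ at every point of $\Gamma$. We first extend the construction of \cite[Section~7.2]{CC22} to all dimensions. It rests on the equivariance of the charge $H$; compare \cite{DF16,RS22}.

Let $A_\Gamma$ be the Atiyah algebroid of $P|_\Gamma$. Restriction maps $\ft$ onto its Lie algebra of sections. The dual of this Lie algebra is the space of sections of $A_\Gamma^*\otimes\bigwedge^{N-2}T^*\Gamma$. On its linear functions $J_a$, the Lie--Poisson bracket is
\[
\{J_a,J_b\}=J_{[a,b]} .
\]
Restricting an element of $A_\Gamma^*\otimes\bigwedge^{N-2}T^*\Gamma$ to $\ad P$ gives an element of $\bigwedge^{N-2}\mathcal V\otimes\bigwedge^{N-2}T^*\Gamma$. The elements for which this is nonzero and decomposable form a smooth fibre bundle over $\Gamma$. We denote its space of sections by $\calN_\ft$. The Hamiltonian flows of the $J_a$ are induced by automorphisms of $P|_\Gamma$, which preserve this bundle. Hence $\calN_\ft$ is a Poisson submanifold.

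\begin{proposition}\label{p:tangent}
The map
\[
\pi\colon\J\times\ft[1]\to T^*[1]\calN_\ft,\qquad(\gamma,a)\mapsto\bigl(H(\gamma),\,\delta J_a|_{\calN_\ft}\bigr),
\]
where $H(\gamma)$ is the functional $a\mapsto H_a(\gamma)$, is a strict Fr\'echet corner model of order zero. The identities \eqref{e:model} hold off shell with $\eta=0$, and $\pi$ has surjective differential.
\end{proposition}
\begin{proof}
For all $a,b\in\fa$ we have $\rho_aq_b=L_aq_b+q_{[a,b]}$, and therefore
\begin{equation}\label{e:equivariance}
\rho_aH_b=H_{[a,b]}+\int_\Gamma\iota_a\dd q_b .
\end{equation}
If $a\in\ft$, the contraction of $a$ with any $(N-1)$-form pulls back to zero on $\Gamma$. Thus $\rho_aH_b=H_{[a,b]}$ and $\Theta_a=0$. The first identity says that $\pi$ intertwines the anchors. Since also $[\delta J_a,\delta J_b]=\delta J_{[a,b]}$, the map $\pi$ is a morphism of Lie algebroids. It pulls the tautological one-form back to $\delta H_a$, which equals $\mu_a$ by the second identity.

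A reference connection $\omega_0$ splits $A_\Gamma$ as $\ad P\oplus T\Gamma$, and $H(\gamma)$ as the pair $(E,(\omega-\omega_0)_iE)$. In coordinates on $\Gamma$ we have $E=\pm e_1\cdots e_{N-2}$. This is a submersion from independent $(N-2)$-tuples to nonzero decomposable multivectors, because it is equivariant and $GL(N)$ acts transitively on the target. For fixed $E\neq0$, the second component is a fibrewise surjective affine function of $\omega$. Finally, every covector on $\calN_\ft$ is the restriction of some $\delta J_a$. So the differential of $\pi$ is surjective.
\end{proof}

For $N=4$, decomposability is the condition $\operatorname{Pf}(E)=0$, and we recover the Poisson manifold of \cite{CC22}. We can now state the classification.

\begin{theorem}\label{t:main}
Let $N\geq4$, let $\Gamma$ have codimension two, let $\gamma_0$ be a solution near $\Gamma$, and let $\fh\subseteq\fa$ be a closed subalgebra. The following are equivalent:
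\begin{enumerate}
\item the anchors of all elements of $\fh$ are tangent to $\Gamma$;
\item $\fh$ has a corner model of finite order near $\gamma_0$;
\item $\fh$ has a strict Fr\'echet corner model near $\gamma_0$;
\item $\fh$ has a strict corner model of order zero, defined on all of $\J$, whose target is the shifted cotangent bundle of the Poisson submanifold $\calN_\ft$ of the dual of the sections of the Atiyah algebroid $A_\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Restricting the model of Proposition~\ref{p:tangent} to $\fh$ shows that (1) implies (4). Clearly (4) implies (2) and (3). Each of these implies (1) by Theorem~\ref{t:obstruction}(a).
\end{proof}

\section{Poisson structure of the general theory}\label{s:general}
By Theorem~\ref{t:main}, a strict model for the whole algebra $\fa$ must have infinite order and cannot be Fr\'echet. We now construct one. The bracket of charges that appears is the one studied in \cite{BT11,FOPS21}, and the view of its extension as a Lie algebroid cocycle is due to \cite{Bar17}. The use of shifted cotangent bundles of jet spaces goes back to the parent formulation of \cite{Gri12}.

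\subsection{The Atiyah algebroid of the formal neighbourhood}
\begin{lemma}\label{l:identities}
For all $a,b,a_1,a_2,a_3\in\fa$,
\begin{gather}
\rho_aH_b\approx H_{[a,b]}+K(a,b)+\Theta_a(\rho_b),\label{e:id1}\\
\Lie_{\rho_a}\Theta_b-\Lie_{\rho_b}\Theta_a-\Theta_{[a,b]}\approx\delta K(a,b),\label{e:id2}\\
\sum_{\mathrm{cyclic}}\bigl(\rho_{a_1}K(a_2,a_3)-K([a_1,a_2],a_3)\bigr)=0.\label{e:id3}
\end{gather}
\end{lemma}
\begin{proof}
Inserting \eqref{e:noether} in \eqref{e:equivariance} gives \eqref{e:id1}. Since $\theta$ and $\ell$ are built covariantly from the fields, $\Lie_{\rho_a}\theta=L_a\theta$ and $\rho_a\ell=L_a\ell$. The left-hand side of \eqref{e:id2} is therefore
\[
\int_\Gamma(\iota_bL_a-\iota_aL_b-\iota_{[a,b]})\theta=\int_\Gamma(L_a\iota_b-\iota_aL_b)\theta=\int_\Gamma\iota_b\iota_a\dd\theta\approx\delta K(a,b).
\]
Finally, $\dd\ell=0$ for degree reasons, so Cartan's formula gives
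\[
\dd\,\iota_{a_3}\iota_{a_2}\iota_{a_1}\ell=\sum_{\mathrm{cyclic}}\bigl(\iota_{a_3}\iota_{a_2}L_{a_1}\ell-\iota_{a_3}\iota_{[a_1,a_2]}\ell\bigr).
\]
Integration over $\Gamma$ yields \eqref{e:id3}.
\end{proof}

Let $\calN=\J\times\fa^*$, and let $J_a$ be the linear function on $\fa^*$ defined by $a\in\fa$. The cotangent fibre of $\calN$ is the sum of $\fa$ and the smooth dual of the space of variations of $\gamma$.

\begin{theorem}\label{t:general}
For $a,b\in\fa$ and local functionals $f,f'$ on $\J$, the brackets
\[
\{J_a,J_b\}=J_{[a,b]}+K(a,b),\qquad\{J_a,f\}=\rho_af,\qquad\{f,f'\}=0
\]
define a Poisson structure on $\calN$. The map
\[
\pi\colon\J\times\fa[1]\to T^*[1]\calN,\qquad(\gamma,a)\mapsto\bigl((\gamma,H(\gamma)),\ \delta J_a-\Theta_a\bigr),
\]
is a strict corner model for the full gauge algebra $\fa$, defined on all of $\J$, with $\eta=0$.
\end{theorem}
\begin{proof}
The brackets are given by differential operators, whose transposes preserve smooth duals. They therefore define a smooth skew map $T^*\calN\to T\calN$. The Jacobi identity for three $J$s follows from \eqref{e:id3}. For $(J_a,J_b,f)$ it says that $\rho$ is a homomorphism, and in the remaining cases it is trivial. Thus $T^*[1]\calN$ is a strict BF$^2$V manifold.

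Put $\beta_a=\delta J_a-\Theta_a$. The anchor of $\beta_a$ acts by
\[
f\mapsto\rho_af,\qquad J_b\mapsto J_{[a,b]}+K(a,b)+\Theta_a(\rho_b).
\]
By \eqref{e:id1}, along the graph of $H$ this agrees on shell with the pushforward of $\rho_a$. Next, $[\Theta_a,\Theta_b]=0$ because functions on $\J$ Poisson commute, and $[\delta J_a,\Theta_b]=\Lie_{\rho_a}\Theta_b$. By \eqref{e:id2},
\[
[\beta_a,\beta_b]=\delta J_{[a,b]}+\delta K(a,b)-\Lie_{\rho_a}\Theta_b+\Lie_{\rho_b}\Theta_a\approx\beta_{[a,b]} .
\]
So $\pi$ is on shell a morphism of Lie algebroids, which is the first identity in \eqref{e:model}. It pulls the tautological one-form back to $\delta H_a-\Theta_a=\mu_a$, which gives the second.
\end{proof}

\begin{remark}
The cocycle $K$ vanishes on $\ft$, so these brackets extend those of Section~\ref{s:tangent}. The field equations generate a Poisson ideal, and the trace of the Einstein equation gives
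\[
K(a,b)\approx-\frac{2\Lambda}{N-2}\int_\Gamma\iota_b\iota_a\frac{e^N}{N!} .
\]
On shell, the Poisson structure is thus linear in $J$ for $\Lambda=0$. A cosmological constant adds an affine term that couples the two transversal directions.
\end{remark}

\subsection{Edge fields}
A similar construction shows that Theorem~\ref{t:bfv} fails if infinitely many edge fields are allowed.

\begin{proposition}\label{p:edge}
Every local BFV theory becomes $1$-extendable after adding countably many edge fields, which form a contractible dg vector bundle over $\F^\partial$, and adding terms supported on $\Gamma$ to $\varpi^\partial$ and $S^\partial$.
\end{proposition}
\begin{proof}
Let $\calP$ be the dg manifold of Taylor series along $\Gamma$ of all the fields $\phi$ of the theory. The form $\tw^\partial$ is a closed invariant form on $\calP$. On the bundle $T^*\calP\oplus T^*[1]\calP$, with fibre coordinates $\bar p$ and $p$, consider the tautological one-forms $\bar\lambda=\langle\bar p,\delta\phi\rangle$ and $\lambda=\langle p,\delta\phi\rangle$. There is a unique lift $Q'$ of $Q^\partial$ with
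\[
\Lie_{Q'}\bar\lambda=\lambda,\qquad\Lie_{Q'}\lambda=0,
\]
since these equations determine $Q'\bar p$ and $Q'p$. Its square is vertical and annihilates both forms, so it vanishes. The resulting dg vector bundle is the cone of the identity of $T^*\calP$, hence contractible.

Let $\F'$ be its pullback to $\F^\partial$, and set $\varpi'=\varpi^\partial+\delta\bar\lambda$ and $S'=S^\partial+\iota_{Q'}\bar\lambda$. Then
\[
\iota_{Q'}\varpi'-\delta S'=\widetilde\alpha^\partial+\Lie_{Q'}\bar\lambda=\widetilde\alpha^\partial+\lambda .
\]
The new pre-corner form is thus the pullback of $\tw^\partial+\delta\lambda$ under the $Q$-map $\F'\to T^*[1]\calP$. On $T^*[1]\calP$ this form is closed and invariant. It is nondegenerate because it is the canonical form plus a form on the base. The map has surjective differential by Borel's lemma, so its vertical vectors are exactly the kernel of the new pre-corner form.
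\end{proof}

\appendix
\section{Construction of the waves}\label{a:waves}
This appendix proves Proposition~\ref{p:wave}. All objects are complex Taylor series in $t$, with coefficients smooth near $p$. Indices are moved with the metric $g$ of $\gamma_0$, and converted with its coframe.

We use two standard facts about a metric with $\Ric=\kappa g$ \cite{Lic61,Bes87}. First, the Lichnerowicz Laplacian $\Delta_L$, which is $-\nabla^\mu\nabla_\mu$ plus curvature terms of order zero, commutes with the trace, with multiplication of functions by $g$, and with the divergence of symmetric two-tensors. Second, with $\mathsf P=\Delta_L-2\kappa$, the linearization of $\Ric-\kappa g$ is
\[
h\mapsto\tfrac12(\mathsf Ph)_{\mu\nu}+\nabla_{(\mu}(\dv\bar h)_{\nu)},\qquad\bar h=h-\tfrac12g\tr h .
\]
Consequently, if a symmetric tensor $\Psi$ satisfies
\begin{equation}\label{e:dedonder}
\mathsf P\Psi=0,\qquad\dv\Psi=0,
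\end{equation}
then $h=\Psi-g\tr\Psi/(N-2)$ has $\bar h=\Psi$ and solves the linearized Einstein equation. The variation
\begin{equation}\label{e:lift}
\delta e^a_\mu=\tfrac12h^a_\mu,\qquad\delta\omega^{ab}_\mu=\tfrac12\bigl(\nabla^bh^a_\mu-\nabla^ah^b_\mu\bigr)
\end{equation}
induces $\delta g=h$ and preserves $\dd_\omega e=0$. It therefore solves the linearized field equations.

\begin{proof}[Proof of Proposition~\ref{p:wave}]
\emph{The phase.} We look for $u=x+\sum_{n\geq1}u_nt^n$ whose gradient $k$ is null. At $t=0$ this means
\[
g^{tt}u_1^2+2g^{tx}u_1+g^{xx}=0 .
\]
The nondegeneracy assumption says that $(g^{tx})^2-g^{tt}g^{xx}\neq0$ at $p$. So there is a simple complex root at $p$, also when $g^{tt}(p)=0$, and it extends smoothly by the implicit function theorem. Simplicity means that $k^t=g^{tt}u_1+g^{tx}$ is nonzero at $t=0$. For $n\geq1$, the coefficient of $t^n$ in $g(k,k)$ is $2(n+1)u_{n+1}\,k^t|_{t=0}$ plus terms involving only $u_1,\dots,u_n$. This determines $u$ recursively.

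\emph{The polarization.} Near $p$, the leaves $\{t=0,\ x=\text{const}\}$ are nondegenerate, have dimension $N-2\geq2$, and are orthogonal to $k$. Choose two orthonormal vector fields $v_1,v_2$ tangent to them, and let $\mathsf A=v_1\otimes v_2+v_2\otimes v_1$. Then
\[
\tr\mathsf A=0,\qquad\iota_k\mathsf A=0,\qquad|\mathsf A|^2:=\mathsf A_{\mu\nu}\mathsf A^{\mu\nu}=\pm2 .
\]
This is the step that fails for $N=3$. Let $\chi$ be a real bump function on $\Sigma_0$ with $\chi(p)\neq0$ and small support.

\emph{The amplitudes.} Set $\Psi=\exp(\tau u)\sum_{j\geq0}\tau^{-j}\psi_j$ and $\psi_{-1}=0$. As $k$ is null,
\[
\exp(-\tau u)\circ\mathsf P\circ\exp(\tau u)=\mathsf P-\tau\mathsf T,\qquad\mathsf T=2\nabla_k+\dv k .
\]
Hence \eqref{e:dedonder} is equivalent to
\[
\mathsf T\psi_j=\mathsf P\psi_{j-1},\qquad W_j:=\iota_k\psi_j+\dv\psi_{j-1}=0\qquad(j\geq0).
\]
Since $k^t\neq0$, the first equation determines $\psi_j$ uniquely from $\psi_{j-1}$ and $\psi_j|_{t=0}$. Each Taylor coefficient is obtained by applying differential operators to these data, so supports do not grow.

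Take $\psi_0|_{t=0}=\chi\mathsf A$. For $j\geq1$, put $n=\dd t/k^t$ and $\beta=-\dv\psi_{j-1}$, and take
\[
\psi_j|_{t=0}=n\otimes\beta+\beta\otimes n-\beta(k)\,n\otimes n .
\]
Then $W_j|_{t=0}=0$ for all $j$. Moreover $\mathsf P\dv\Psi=\dv\mathsf P\Psi=0$, which gives $\mathsf TW_j=\mathsf PW_{j-1}$ with $W_{-1}=0$. By uniqueness and induction, all the $W_j$ vanish. Thus $\Psi$ solves \eqref{e:dedonder}, and \eqref{e:lift} defines a solution $\exp(\tau u)w(\tau)$ with properties (1) and (2).

\emph{The pairing.} At $t=0$, the two components of $w(\tau)$ are
\[
\delta e^a_\mu=\tfrac12\chi\mathsf A^a_\mu+O(\tau^{-1}),\qquad\delta\omega^{ab}_\mu=\tfrac12\tau\chi\bigl(k^b\mathsf A^a_\mu-k^a\mathsf A^b_\mu\bigr)+O(1).
\]
We have $\theta=C\,\iota_U\vol_g$, where $U^\mu=\delta\omega^{ab}_\nu e^\mu_ae^\nu_b$ and $C$ is a nonzero constant. To leading order, the coframe component of $w(\pm\tau)$ leaves $\vol_g$ unchanged and varies $e^\mu_a$ by $-\frac12\chi\mathsf A^\mu_a$. With $\delta\omega$ taken from $w(\tau)$, the resulting variation of $U^\mu$ has leading term
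\[
-\tfrac14\tau\chi^2\bigl(k^b\mathsf A^a_\nu-k^a\mathsf A^b_\nu\bigr)\bigl(\mathsf A^\mu_ae^\nu_b+e^\mu_a\mathsf A^\nu_b\bigr)=\tfrac14\tau\chi^2|\mathsf A|^2k^\mu .
\]
This is odd in $\tau$, so the two terms of the antisymmetrization in $\sigma=\delta\theta$ add up. On $\Sigma_0$ we get
\[
\sigma\bigl(w(\tau),w(-\tau)\bigr)=\pm\tfrac12C\,\tau\,\chi^2|\mathsf A|^2\,\iota_k\vol_g+O(1).
\]
Since $k^t(p)\neq0$, the restriction of $\iota_k\vol_g$ to $\Sigma_0$ is nonzero at $p$. If the support of $\chi$ is small enough, the integral of the coefficient of $\tau$ is therefore nonzero. This proves (3).
\end{proof}

\end{document}
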